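\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb,esint}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Norm}[2]{\left\|#1\right\|_{l_{#2}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Powers of a bounded analytic function]{$l_{p}$-norms of Fourier coefficients of powers of a bounded analytic function}
\author{Claude}
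\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be an analytic self-map of the unit disk that is not a monomial. We assume no boundary regularity. We prove that if $\varphi$ is inner, or merely unimodular on a set of positive measure, then
\[
\Norm{\varphi^{n}}{p}\geq c\,n^{\kappa\frac{2-p}{2p}},\qquad p\in[1,2],
\]
for all $n$ outside a set of density zero, where $\kappa>0$ is an absolute constant. Power growth along a subsequence holds for every non-monomial extreme point of the unit ball of $H^\infty$. Hence $\log(1-|\varphi|)$ is integrable whenever $\varphi$ induces a bounded composition operator on $l_p^A$ with $p<2$, and for $p>1$ this condition is sharp. We also show that the value $\kappa=1$, which is the correct one for finite Blaschke products, fails for general inner functions. The main step is a universal upper estimate: there is an outer function $F$ such that $\Norm{F\varphi^n}{4}$ decays on average like a fixed power of $n$.
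\end{abstract}
\maketitle

\section{Introduction}

Let $\D$ be the open unit disk, $m$ the normalized Lebesgue measure on $\partial\D$ and $\cB$ the closed unit ball of $H^\infty(\D)$. For $f\in L^1(m)$ we write $\Norm{f}{p}\in[0,\infty]$ for the $l_p$-norm of the sequence of Fourier coefficients $\widehat f(k)$. The space of analytic functions with Taylor coefficients in $l_p$ is denoted by $l_p^A$. A \emph{monomial} is a function $cz^k$ with $|c|=1$ and $k\geq0$. The notation $X\lesssim Y$ means $X\leq CY$ for a constant $C$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. This article is concerned with the size of
\[
\Norm{\varphi^n}{p}\quad\text{for an arbitrary }\varphi\in\cB
\]
when $n$ is large.

For smooth $\varphi$ the question is well understood. O.~Szehr and R.~Zarouf \cite{SZ1}, extending results of J.-P.~Kahane \cite{Ka} and of M.~Blyudze and S.~Shimorin \cite{BS}, found the asymptotics in every $l_p$-norm for a Blaschke factor $b=\frac{z-\lambda}{1-\bar\lambda z}$, $\lambda\neq0$. In particular
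\begin{equation}\label{eq:SZ}
\Norm{b^n}{p}\asymp n^{\frac{2-p}{2p}}\quad\text{for }p\in[1,4),\qquad\Norm{b^n}{4}^4\asymp\frac{\log n}{n}.
\end{equation}
Their paper names two motivations. The first is Sch\"affer's problem on norms of inverse matrices, whose asymptotic constant has since been determined \cite{SZ2,HSZ}. The second is the boundedness of the composition operator $C_\varphi f=f\circ\varphi$ on $l_p^A$, which requires $\sup_n\Norm{\varphi^n}{p}<\infty$. For symbols analytic across $\partial\D$ this problem was solved in \cite{Ne,BS,CZ} by estimates of oscillatory integrals.

Much less is known without smoothness. By the Beurling--Helson theorem \cite{BH}, a continuous unimodular function with $l_1$-bounded powers has an affine argument. P.~Ohrysko \cite{Oh} recently proved Kahane's conjecture that growth $o(\log n)$ has the same consequence; see \cite{Sa} for the earlier bounds. A piecewise linear argument gives $l_1$-norms $\cO(\log n)$ and bounded $l_p$-norms for all $p>1$, so any stronger conclusion has to use analyticity. The closest result to ours is due to H.~Bahajji-El Idrissi, H.~El Azhar and Y.~Omari \cite{BEO}. They show that if $\varphi$ is \emph{inner} and not a monomial, then $\Norm{\varphi^n}{\infty}$ tends to $0$ in the Ces\`aro sense, and therefore $\sup_n\Norm{\varphi^n}{p}=\infty$ for $p<2$. Their proof rests on Wiener's lemma and gives no rate.

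We show that the growth always follows a power law, and that this is not confined to inner functions. Recall that $\varphi$ is an extreme point of $\cB$ if and only if $\int\log(1-|\varphi|)\,dm=-\infty$ \cite{dLR}. This is the same as the divergence of
\begin{equation}\label{eq:ext}
\sum_{n\geq1}\frac{\Norm{\varphi^n}{2}^2}{n}=\int\log\frac1{1-|\varphi|^2}\,dm .
\end{equation}

\begin{thm}\label{main}
There is an absolute constant $\kappa>0$ such that the following holds for every $\varphi\in\cB$ that is not a monomial.
\begin{enumerate}
\item If $|\varphi|=1$ on a set of measure $m_0>0$, then there is a set $\mathcal E$ of positive integers with $\sum_{n\in\mathcal E}1/n<\infty$ such that
\[
\Norm{\varphi^n}{p}\geq\sqrt{m_0/2}\;n^{\kappa\frac{2-p}{2p}}\qquad\text{for all }p\in[1,2]\text{ and }n\notin\mathcal E .
\]
\item If $\varphi$ is an extreme point of $\cB$, then
\[
\limsup_{n\to\infty}\frac{\log\Norm{\varphi^n}{p}}{\log n}\geq\kappa\,\frac{2-p}{2p}\qquad\text{for all }p\in[1,2).
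\]
\end{enumerate}
\end{thm}

Since $C_\varphi z^n=\varphi^n$, we obtain a necessary condition for boundedness that applies to all symbols.

\begin{cor}\label{cor:comp}
Let $\varphi$ be an analytic self-map of $\D$. If $C_\varphi$ is bounded from $l_r^A$ to $l_p^A$ for some $r\geq1$ and $p\in[1,2)$, then $\varphi$ is a monomial or $\log(1-|\varphi|)\in L^1(m)$.
\end{cor}

As in the H\"older argument of \cite{SZ1}, the lower estimates for $p<2$ come from an upper estimate for $p>2$. The norms $\Norm{\varphi^n}{4}$ themselves obey no universal power bound, because for every $N\geq3$ some finite Blaschke product has $\Norm{\varphi^n}{\infty}\asymp n^{-1/N}$ \cite{BFZ}. For a Blaschke factor with real $\lambda$ the largest coefficients are removed in \cite{SZ2} by passing to $(1-z^2)b^n$. It turns out that every $\varphi$ admits a damping factor of this kind.

\begin{thm}\label{upper}
There is an absolute constant $\alpha\in(0,1)$ with the following property. If $\varphi\in\cB$ is not a monomial, then there are an outer function $F\in\cB$ and a constant $C(\varphi)$ such that
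\[
\frac1N\sum_{n=1}^N\Norm{f\varphi^n}{4}^4\leq C(\varphi)\,N^{-\alpha}
\]
for all $N\geq1$ and all measurable $f$ with $|f|\leq|F|$ on $\partial\D$. If $\varphi$ has no zeros in $\D\setminus\{0\}$, one can take $F=1$.
\end{thm}

Our last theorem describes the limits of these results.

\begin{thm}\label{sharp}\mbox{}
\begin{enumerate}
\item Let $(\eps_n)$ be positive and nonincreasing with $\sum\eps_n/n<\infty$. There is a non-monomial $\varphi\in\cB$ with $\Norm{\varphi^n}{2}^2\geq\eps_n$ for large $n$ such that $C_\varphi$ is bounded on $l_p^A$ for every $p\in(1,\infty)$.
\item There is a nonconstant singular inner function $S$ such that for every $p\in(\frac43,2)$ and some $\delta_p>0$
\[
\Norm{S^n}{p}\lesssim n^{\frac{2-p}{2p}-\delta_p}.
\]
\item There is a nonconstant singular inner function $S$ with $\limsup_n\Norm{S^n}{\infty}\geq2/e$.
\end{enumerate}
\end{thm}

In view of \eqref{eq:ext}, point (1) says that the condition in Theorem~\ref{main}(2) and Corollary~\ref{cor:comp} is sharp for $p\in(1,2)$. By point (2) the best $\kappa$ lies strictly between $0$ and $1$, so the rate in \eqref{eq:SZ} is not the slowest one among inner functions. We do not determine the best $\kappa$, and our proof, which uses compactness once, gives no numerical value. Point (3) shows that the averaging over $n$ cannot be dropped in \cite{BEO} or in the zero-free case of Theorem~\ref{upper}. Table~\ref{tab} summarizes the situation.

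\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Non-monomial $\varphi\in\cB$ & Behavior of $\Norm{\varphi^n}{p}$ & Reference\\
\hline\hline
finite Blaschke product & $\asymp n^{(2-p)/2p}$ & \cite{BS}\\
\hline
$m\{|\varphi|=1\}>0$ & $\gtrsim n^{\kappa(2-p)/2p}$ for most $n$ & Theorem~\ref{main}(1)\\
\hline
extreme point & power growth on a subsequence & Theorem~\ref{main}(2)\\
\hline
not an extreme point & may be bounded & Theorem~\ref{sharp}(1)\\
\hline
\end{tabular}
\medskip
\caption{Growth of the powers for $p\in(1,2)$.}\label{tab}
\end{table}

The boundary argument of a general $\varphi$ need not be continuous anywhere, so stationary phase is not available. We use instead the positive measure in the canonical factorization of $\varphi$. On a given arc its presence keeps $\varphi$ away from every linear exponential, unless zeros lying high above the arc cancel its effect. We call the arcs where this cancellation can occur \emph{flat}, and we prove that the Blaschke condition makes their total length finite. At the remaining scales we gain a constant factor, and these gains multiply to a power of $n$. The function $-\log|F|$ counts flat arcs.

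Section~\ref{sec:upper} contains the proof of Theorem~\ref{upper}. In Section~\ref{sec:lower} we deduce Theorem~\ref{main}, and in Section~\ref{sec:sharp} we construct the examples of Theorem~\ref{sharp}. For standard facts about $H^\infty$ we refer to \cite{Ga}.

\section{Upper estimates}\label{sec:upper}

In this section $\varphi\in\cB$ is neither a monomial nor identically zero, and all implicit constants are absolute. We work with the $1$-periodic function $\Phi(z)=\varphi(e^{2\pi iz})$ in the upper half-plane. For $x=(x_1,x_2,x_3)\in[0,1)^3$ we put $x_4=x_2+x_3-x_1$ and
\[
R(x)=\Phi(x_1)\overline{\Phi(x_2)}\,\overline{\Phi(x_3)}\,\Phi(x_4),\qquad W(x)=|1-R(x)|.
\]
For a monomial $W$ would vanish identically. Theorem~\ref{upper} will follow from the fact that otherwise $W$ is rarely small.

\begin{prop}\label{prop:moment}
There is an absolute constant $\alpha\in(0,1)$ such that for every $\varphi$ as above there is a $1$-periodic function $w$ with $0\leq w\leq1$, $\int_0^1\log w>-\infty$ and
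\[
\int_{[0,1)^3}W(x)^{-\alpha}\prod_{j=1}^4w(x_j)\,dx<\infty .
\]
If $\Phi$ has no zeros, one can take $w=1$.
\end{prop}

The proof needs four lemmas. Write $z=x+iy$. The canonical factorization of $\Phi$ reads
\[
u(z):=-\log|\Phi(z)|=cy+\int_\R\frac{y\,d\sigma(t)}{|z-t|^2}+\sum_a\log\left|\frac{z-\bar a}{z-a}\right| .
\]
Here $c\geq0$, and $\sigma$ is a positive periodic measure whose absolutely continuous part is $-\frac1\pi\log|\Phi(t)|\,dt$. The zeros $a$ of $\Phi$ are repeated according to multiplicity and satisfy
\begin{equation}\label{eq:blaschke}
\sum_{0\leq\Re a<1}\Im a<\infty .
\end{equation}
We collect these data in the measure $\mu=\sigma+\sum_a2\Im a\;\delta_a$ on the closed half-plane. It is nonzero because $\varphi$ is not a monomial, and
\begin{equation}\label{eq:logder}
\frac{\Phi'(z)}{i\Phi(z)}=c+\int\frac{d\mu(\zeta)}{(z-\zeta)(z-\bar\zeta)} .
\end{equation}
We measure the deviation of $\Phi$ from a linear exponential by
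\[
\nu=u-y\,\partial_yu\qquad\text{and}\qquad g=\Big(\frac{\Phi'}{i\Phi}\Big)' .
\]
Both expressions vanish for $e^{i(\xi z+\theta)}$ with real $\xi,\theta$, and both turn products into sums. The mass of $\mu$ near $z$, and the influence of the zeros high above $z$, are measured by
\[
\cN(z)=\int\frac{y^3\,d\mu(\zeta)}{|z-\bar\zeta|^4}>0,\qquad\cM(z)=\sum_a\frac{y^3(\Im a)^3}{|z-\bar a|^6}.
\]
The quantities $\nu$, $y^2g$, $\cN$ and $\cM$ are invariant under changes of variable $z\mapsto x_0+rz$ with $x_0\in\R$, $r>0$.

\begin{lem}\label{lem:curv}
If $\cN(z)\leq2^{-7}$, then $|z-a|^2\geq\frac13|z-\bar a|^2$ for every zero $a$, and
\[
\nu(z)\geq2\,\cN(z)-48\,\cM(z).
\]
\end{lem}

\begin{proof}
For a zero $a$ put $v=\Im a$, $\rho=|z-\Re a|^2+v^2$ and $\tau=2yv/\rho$. Then $|z-\bar a|^2=\rho(1+\tau)$ and $|z-a|^2=\rho(1-\tau)$. If $\tau>\frac12$, then $v<4y$ and $|z-\bar a|^2<8yv$, so this zero alone contributes more than $2^{-7}$ to $\cN(z)$. Hence $\tau\leq\frac12$, which is the first assertion.

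The term of $u$ belonging to $a$ equals $\operatorname{artanh}\tau\geq\tau$, and $y\partial_y\tau=\tau(1-2y^2/\rho)$. Its contribution to $\nu$ is therefore at least
\[
\tau-\frac{\tau(1-2y^2/\rho)}{1-\tau^2}=\frac{4vy^3}{|z-a|^2|z-\bar a|^2}\Big(1-\frac{2v^2}{\rho}\Big)\geq\frac{4vy^3}{|z-\bar a|^4}-\frac{48v^3y^3}{|z-\bar a|^6}.
\]
The kernel $y/|z-t|^2$ contributes exactly $2y^3/|z-t|^4$, and $cy$ contributes nothing.
\end{proof}

For a dyadic interval $I$ with center $x_I$ let $z_I=x_I+i|I|$. We call $I$ \emph{flat} if
\[
\cN(z_I)\leq2^{-7},\qquad\cN(z_I)\leq48\,\cM(z_I),\qquad|I|^2|g(z_I)|\leq\cN(z_I).
\]
If $\Phi$ has no zeros, there are no flat intervals. By Lemma~\ref{lem:curv},
\begin{equation}\label{eq:notflat}
|\nu(z_I)|+|I|^2|g(z_I)|\geq\cN(z_I)\qquad\text{if $I$ is not flat and }\cN(z_I)\leq2^{-7}.
\end{equation}

\begin{lem}\label{lem:pack}
The sum of the lengths of all flat intervals $I\subset[0,1)$ is finite.
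\end{lem}

\begin{proof}
We group the flat intervals under ancestors that have zeros directly above them. Each group is then treated by a variant of the Beurling--Carleson argument for boundary zeros of H\"older functions \cite{Ca}.

\medskip
\noindent\textbf{Step 1.} \textit{Choice of an ancestor.} For a dyadic interval $J$ let $K(J)$ be the number of zeros with $|\Re a-x_J|\leq3|J|$ and $|J|/7\leq\Im a\leq2|J|$, and let
\[
\mu_J=|J|^{-1}\mu\{\zeta:|\zeta-x_J|\leq20|J|\}.
\]
A zero $a$ is counted in $K(J)$ for boundedly many $J$, all with $|J|\asymp\Im a$. So by \eqref{eq:blaschke} the sum of $K(J)|J|$ over all $J$ meeting $[0,1)$ is finite.

Let $I$ be flat. Put $d_\zeta=|z_I-\bar\zeta|\geq|I|$ and $T_I=\int d_\zeta^{-4}d\mu=\cN(z_I)/|I|^3$. Then $T_I\leq48\sum_a(\Im a)^3d_a^{-6}$. The zeros with $\Im a\leq d_a/7$ contribute less than $T_I/2$ to the right-hand side. Any other zero is counted in $K(J)$ for the dyadic $J\supset I$ with $|J|\leq d_a<2|J|$. This gives the first of the inequalities
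\begin{equation}\label{eq:anc}
\sum_{J\supset I}\frac{K(J)}{|J|^3}\geq\frac{T_I}{96},\qquad\sum_{J\supset I}\frac{\mu_J}{|J|^3}\lesssim T_I .
\end{equation}
The second holds because $\zeta$ is counted in $\mu_J$ only if $|J|\geq d_\zeta/22$.

Let $C_1$ be a large absolute constant. The intervals with $\mu_J>C_1K(J)$ contribute $\cO(T_I/C_1)$ to the first sum in \eqref{eq:anc}. So do those with $T_I|J|^3>C_1K(J)^2>0$, since for them $|J|^3>C_1/T_I$ and $K(J)|J|^{-3}\leq(T_I/C_1)^{1/2}|J|^{-3/2}$. Consequently some $J\supset I$ satisfies
\begin{equation}\label{eq:top}
K(J)\geq1,\qquad\mu_J\leq C_1K(J),\qquad T_I|J|^3\leq C_1K(J)^2 .
\end{equation}

It now suffices to prove, for a fixed $J$ and any finite family $\cF$ of flat intervals $I\subset J$ satisfying \eqref{eq:top}, that $\sum_{I\in\cF}|I|\lesssim K(J)|J|$. We rescale so that $J=[-\frac12,\frac12)$ and write $K=K(J)$. The intervals longer than $1/100$ have bounded total length, so we discard them, and we assume that $\cF$ is still nonempty.

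\medskip
\noindent\textbf{Step 2.} \textit{A H\"older estimate.} Round off the corners of $\{y>10^{-3}|x|^{5/4}\}\cap(-6,6)^2$, removing no point of $[-5,5]^2$, to obtain a fixed domain $\Omega_0$ with boundary of class $C^{1,1/4}$. Put $\Omega_I=z_I+\Omega_0$ and $\Omega=\bigcup_{I\in\cF}\Omega_I$. Then $\Omega\subset\{|z|<10\}$. Every $\Omega_I$ contains the rectangle $\Pi=[-4,4]\times[\frac1{20},3]$, at a distance $\gtrsim1$ from $\partial\Omega_I$.

Call a zero \emph{large} if $|a|\leq20$ and $\Im a\geq c_1/K$, where $c_1>0$ is a small absolute constant. By \eqref{eq:top} there are $\cO(K^2)$ large zeros. Let $B=\prod\frac{z-a}{z-\bar a}$, the product being taken over them, and let $h=B^2g$. We claim that $h$ is analytic near $\overline\Omega$ and that, with an absolute constant $C$,
\begin{equation}\label{eq:holder}
|h(z)|\lesssim K^C\big(|I|+|z-z_I|\big)^{1/4},\qquad z\in\overline{\Omega_I},\ I\in\cF .
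\end{equation}

By \eqref{eq:logder} we have $g(z)=\int k(z,\zeta)\,d\mu(\zeta)$ with $k=\partial_z[(z-\zeta)(z-\bar\zeta)]^{-1}$. Note that $|k|\lesssim|z-\zeta|^{-3}$ and $|\partial_zk|\lesssim|z-\zeta|^{-4}$. Split $g=g_0+g_1$, where $g_0$ comes from the large zeros. Fix $I\in\cF$ and a point $\zeta$ that contributes to $g_1$. If $|\zeta|>20$, then $\operatorname{dist}(\zeta,\Omega_I)\gtrsim d_\zeta$. If $|\zeta|\leq20$, we claim that
\begin{equation}\label{eq:dist}
\operatorname{dist}(\zeta,\Omega_I)\gtrsim d_\zeta^{5/4},\qquad|z_I-\zeta|\gtrsim d_\zeta .
\end{equation}
For real $\zeta$ this follows from the shape of $\Omega_0$. If $\zeta$ is a zero, then $\Im\zeta\leq T_Id_\zeta^4$, and so
\[
\Im\zeta\leq(C_1K^2d_\zeta^4)^{5/16}(c_1/K)^{11/16}\leq C_1^{5/16}c_1^{11/16}d_\zeta^{5/4}.
\]
For small $c_1$ we can thus pass from $\Re\zeta$ to $\zeta$, and \eqref{eq:dist} follows. In particular all zeros in $\overline\Omega$ are large. Since the poles of $g$ are double, $h$ is analytic near $\overline\Omega$.

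Let $z\in\overline{\Omega_I}$ and $r=|I|+|z-z_I|\lesssim1$. If $d_\zeta$ exceeds a large multiple of $r$, then $|k(z,\zeta)-k(z_I,\zeta)|\lesssim rd_\zeta^{-4}$. Otherwise both terms are $\cO(d_\zeta^{-15/4})=\cO(r^{1/4}d_\zeta^{-4})$. Integration gives
\[
|g_1(z)-g_1(z_I)|\lesssim T_Ir^{1/4}\lesssim K^2r^{1/4}.
\]
Flatness gives $|g(z_I)|\leq T_I|I|$, and the first assertion of Lemma~\ref{lem:curv} gives $|g_0(z_I)|\lesssim T_I$. Hence $|h(z_I)|\lesssim K^2|I|$ and $|g_1(z_I)|\lesssim K^2$. Finally $B^2$ and $B^2g_0$ have Lipschitz constants $\cO(K^C)$ in the half-plane. This follows from the bounds on the number and height of the large zeros and from the identity
\[
\Big(\frac{z-a}{z-\bar a}\Big)^2k(z,a)=-\frac{2z-a-\bar a}{(z-\bar a)^4}.
\]
Applying these estimates to $h=B^2g_0+B^2g_1$ proves \eqref{eq:holder}.

\medskip
\noindent\textbf{Step 3.} \textit{A point where $h$ is not too small.} For $s\in(0,\frac1{20})$ let $\Gamma_s\subset\Pi$ be the boundary of the rectangle $[-3-s,3+s]\times[\frac17-s,2+s]$. It encloses at least one zero. If it passes through none, the argument principle gives
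\[
\Big|\oint_{\Gamma_s}zg(z)\,dz\Big|=\Big|\oint_{\Gamma_s}\frac{\Phi'}{\Phi}\,dz\Big|\geq2\pi ,
\]
and so $\max_{\Gamma_s}|g|\gtrsim1$. On $\Gamma_s$ a large zero $a\notin\Pi$ contributes $\cO(\Im a)$ to $-\log|B|$, which makes $\cO(K)$ in total by \eqref{eq:top}. There are $\cO(K)$ zeros in $\Pi$. Each contributes at most $\log(C/\operatorname{dist}(a,\Gamma_s))$, and this has bounded mean with respect to $s$. Thus $-\log|B|\lesssim K$ on $\Gamma_s$ for a suitable $s$, and we obtain $z_0\in\Pi$ with $-\log|h(z_0)|\lesssim K$.

\medskip
\noindent\textbf{Step 4.} \textit{Conclusion.} By \eqref{eq:holder} the superharmonic function $v=\log(C'K^C/|h|)$ is nonnegative on $\overline\Omega$ for an absolute constant $C'$. By Step 3, $v(z_0)\lesssim K$. Above $J$ the lower boundary of $\Omega$ is the graph of
\[
\gamma(x)=\min_{I\in\cF}\big(|I|+10^{-3}|x-x_I|^{5/4}\big)\leq1 .
\]
Using \eqref{eq:holder} for the minimizing $I$ we get $v(x+i\gamma(x))\geq\frac15\log(1/\gamma(x))-\cO(1)$.

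The part of the graph where a given $I$ is minimizing lies in $\partial\Omega\cap\partial\Omega_I$. There the harmonic measure of $\Omega$ at $z_0$ dominates that of $\Omega_I$. By Kellogg's theorem \cite[Ch.~II]{GM}, harmonic measure of a Jordan domain of class $C^{1,1/4}$ is comparable to arc length, uniformly for poles in a compact set. All $\Omega_I$ are translates of $\Omega_0$, so the constants are absolute. Therefore
\[
\int_J\log\frac1{\gamma(x)}\,dx\lesssim1+v(z_0)\lesssim K .
\]
If $x$ lies in $q$ intervals of $\cF$, then $\gamma(x)\leq2^{1-q}$. It follows that $\sum_{I\in\cF}|I|\lesssim K$.
\end{proof}

Next we describe $\Phi$ near a single interval.

\begin{lem}\label{lem:local}
Rescale so that $z_I=i$, and let $\cN=\cN(z_I)$ and $D=\{|z|<4\}$. In the upper half $D^+$ of $D$ we have $\Phi=\Phi_0e^{iH}$, where $H$ is analytic in $D$ and real on $(-4,4)$, $|\Phi_0|\leq1$, and
\[
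\sup_D|H'''|\lesssim\cN,\qquad\int_{-4}^4|1-\Phi_0|^{1/2}dx\lesssim\cN^{1/2}.
\]
\end{lem}

\begin{proof}
Let $\Phi_0$ be the factor of $\Phi$ that corresponds to the restriction of $\mu$ to $|\zeta|\leq8$, normalized by $\Phi_0(20i)>0$. The remaining factor has no zeros in $D^+$ and is unimodular on $(-4,4)$. Formula \eqref{eq:logder} for this factor gives the assertions about $H$. Further,
\[
1-\Phi_0(20i)\leq-\log\Phi_0(20i)\lesssim\mu\{|\zeta|\leq8\}\lesssim\cN .
\]
Since $\Re(1-\Phi_0)\geq0$, we have $|1-\Phi_0|^{1/2}\leq\sqrt2\Re\,(1-\Phi_0)^{1/2}$. As in the usual proof of Kolmogorov's inequality, the Poisson formula at $20i$ now gives the integral estimate.
\end{proof}

Let $Q=I_1\times I_2\times I_3\subset[0,1)^3$ be a dyadic cube. The point $x_{I_2}+x_{I_3}-x_{I_1}$ is the center of a dyadic interval $I_4$ of the same length. For $x\in Q$ the point $x_4$ lies in the concentric triple $3I_4$. We call $Q$ \emph{regular} if none of $I_1,\dots,I_4$ is flat. Denoting mean values by $\fint$, we set
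\[
\cN_Q=\min\big(1,\max_j\cN(z_{I_j})\big),\qquad s(Q)=\fint_QW^{1/4}+\cN_Q^{1/4}>0 .
\]

\begin{lem}\label{lem:cubes}\mbox{}
\begin{enumerate}
\item If $Q'$ is a dyadic child of $Q$, then $s(Q')\gtrsim s(Q)$.
\item $\fint_QW^{1/2}\lesssim s(Q)^2$.
\item For almost every $x$ we have $\limsup s(Q)\lesssim W(x)^{1/4}$ as $Q$ shrinks to $x$.
\item There is an absolute $s_*>0$ such that $\fint_QW^{1/4}\gtrsim s(Q)$ for all regular $Q$ with $s(Q)\leq s_*$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:local} to each $I_j$. In the variables $t_j=(x_j-x_{I_j})/|I_j|$ the cube becomes $[-\frac12,\frac12)^3$, we have $t_4=t_2+t_3-t_1$, and $\Phi(x_j)$ becomes $\Phi_j(t_j)=\Phi_{j,0}(t_j)e^{iH_j(t_j)}$. Let $P_j$ be the Taylor polynomial of $H_j$ of degree $2$ at $0$, and put
\[
P=P_1(t_1)-P_2(t_2)-P_3(t_3)+P_4(t_4),\qquad V=|1-e^{iP}| .
\]
Each $t_j$ has a bounded density on $Q$, and $W,V\leq2$. So Lemma~\ref{lem:local} gives
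\begin{equation}\label{eq:WV}
\fint_Q|W-V|^{1/2}\lesssim\cN_Q^{1/2}.
\end{equation}
We also use that for every real polynomial $P$ of degree at most $2$
\begin{equation}\label{eq:remez}
\sup_QV^{1/4}\lesssim\fint_{Q'}V^{1/4}\qquad\text{if $Q'$ is $Q$ or a child of $Q$.}
\end{equation}
Indeed, if a nonconstant coefficient of $P$ is large, then van der Corput's lemma for polynomial phases \cite{SW} gives $|\fint_{Q'}e^{iP}|\leq\frac12$, and the right-hand side of \eqref{eq:remez} is $\gtrsim1$. Otherwise we may assume $|P(0)|\leq\pi$, so that $P$ lies in a fixed compact set. On this set the right-hand side vanishes only at $P=0$. Near that point \eqref{eq:remez} is the equivalence of two quasi-norms on a space of finite dimension.

From \eqref{eq:WV} and \eqref{eq:remez} we get
\begin{equation}\label{eq:sV}
s(Q)\lesssim\sup_QV^{1/4}+\cN_Q^{1/4}\lesssim\fint_{Q'}W^{1/4}+\cN_Q^{1/4}.
\end{equation}
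The values of $\cN$ at two points of bounded hyperbolic distance are comparable, so $\cN_{Q'}\asymp\cN_Q$. This proves (1). Assertion (2) follows from \eqref{eq:WV} and from \eqref{eq:sV} with $Q'=Q$.

For (3) let $\mu_0$ be the vertical projection of $\mu$ to $\R$. It has the same absolutely continuous part as $\sigma$, and $\cN(z)\leq\int y|z-t|^{-2}d\mu_0(t)$. The points $z_{I_j}$ tend to $x_j$ nontangentially. By Fatou's theorem, for almost every $x$,
\[
\limsup\cN_Q\leq\max_j\min\big(1,-\log|\Phi(x_j)|\big)\leq2\max_j\big(1-|\Phi(x_j)|\big)\leq2W(x).
\]
Lebesgue's differentiation theorem takes care of the other term in $s(Q)$.

Suppose that (4) is false. Then there is a sequence of functions $\varphi$ and regular cubes $Q$ along which
\[
\cN_Q\to0,\qquad\fint_QW^{1/4}=o\big(\cN_Q^{1/4}\big).
\]
We suppress the index of the sequence. By \eqref{eq:sV} we have $\sup_QV\lesssim\cN_Q$. Hence all coefficients of $P$ are $\cO(\cN_Q)$, the constant one modulo $2\pi$. The forms $t_1^2,\dots,t_4^2$ are linearly independent, so $H_j''(0)=\cO(\cN_Q)$. The linear terms give $H_j'(0)-H_4'(0)=\cO(\cN_Q)$.

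We may multiply the $\Phi_j$ by $e^{-i(\xi z+\theta_j)}$, with real $\xi,\theta_j$ and $\theta_1-\theta_2-\theta_3+\theta_4\in2\pi\Z$. This changes neither $W$ nor the quantities $\nu$ and $g$ of the $\Phi_j$. In this way we arrange that $H_j=\cO(\cN_Q)$ in $D$ for all $j$.

Fix a small $\eps>0$, and let $n=\lfloor\eps/\cN_Q\rfloor$ and $G_j=\Phi_j^n$. The functions $G_j$ are uniformly bounded in $D^+$. On $(-4,4)$ they satisfy
\begin{equation}\label{eq:G}
|G_j|\leq1,\qquad\int_{-4}^4|1-G_j|\lesssim n^{1/2}\int_{-4}^4|1-\Phi_j|^{1/2}\lesssim\eps^{1/2}.
\end{equation}
Moreover
\begin{equation}\label{eq:G4}
\big|1-G_1(t_1)\overline{G_2(t_2)}\,\overline{G_3(t_3)}\,G_4(t_4)\big|\leq nW\to0\quad\text{in measure on }Q .
\end{equation}
Along a subsequence $G_j\to L_j$ locally uniformly in $D^+$. The boundary values on $(-4,4)$ then converge weak-$*$ to those of $L_j$.

We show that the convergence is strong on $U=(-\frac16,\frac16)$. Since $|X-Y|\leq|1-X\bar Y|$ for $|X|,|Y|\leq1$, it follows from \eqref{eq:G4} that
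\[
G_1(t_1)G_4(t_2+t_3-t_1)-G_2(t_2)G_3(t_3)\to0\quad\text{in }L^1(U^3).
\]
Averaging over $t_2,t_3\in U$ we obtain
\[
G_1(t_1)\fint_U\!\fint_UL_4(t_2+t_3-t_1)\,dt_2\,dt_3\to\fint_UL_2\,\fint_UL_3\quad\text{in }L^1(U).
\]
The double mean is continuous in $t_1$, and by \eqref{eq:G} it lies within $\frac12$ of $1$ if $\eps$ is small. Thus $G_1\to L_1$ in $L^1(U)$, and $L_1$ is continuous on $U$. The same argument applies to the other indices. Indeed, any three of the $t_j$ can serve as coordinates, and a point lies in $Q$ whenever three of them belong to $U$.

Now \eqref{eq:G4} shows that near $0$ we have $L_j=e^{i\psi_j}$ with continuous real $\psi_j$, and that
\[
\psi_1(t_1)-\psi_2(t_2)-\psi_3(t_3)+\psi_4(t_2+t_3-t_1)
\]
is constant. Applying $\partial_{t_2}\partial_{t_3}$ in the sense of distributions shows that $\psi_4$ is affine near $0$, and then so are the other $\psi_j$. By the boundary uniqueness theorem each $L_j$ is a linear exponential in all of $D^+$, and so its quantities $\nu$ and $g$ vanish. Since $L_j$ has no zeros, the corresponding quantities of $G_j=\Phi_j^n$ tend to $0$ at the point $i$. In the original variables this means
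\[
n\big(|\nu(z_{I_j})|+|I_j|^2|g(z_{I_j})|\big)\to0,\qquad j=1,\dots,4 .
\]
But by \eqref{eq:notflat} one of these four numbers is at least $n\cN_Q$, which tends to $\eps$. This contradiction proves (4).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
We use a stopping time argument of John--Nirenberg type \cite{JN}. Let $\lambda\in(0,1)$ be a small absolute constant. Put $s_0=\min(s_*,s([0,1)^3))$ and $s_k=\lambda^ks_0$. For $k\geq0$ let $\cQ_k$ be the family of maximal dyadic cubes with $s(Q)<s_k$. Such a cube has a parent, so Lemma~\ref{lem:cubes}(1) gives $s(Q)\asymp s_k$. For small $\lambda$ each cube of $\cQ_{k+1}$ is therefore strictly contained in a cube of $\cQ_k$.

Let $Q\in\cQ_k$ be regular, and let $E$ be the union of the cubes of $\cQ_{k+1}$ inside $Q$. By Lemma~\ref{lem:cubes}(4) and (2) and the Cauchy--Schwarz inequality,
\[
s_k|Q|\lesssim\int_EW^{1/4}+\int_{Q\setminus E}W^{1/4}\lesssim\lambda s_k|Q|+s_k|Q|^{1/2}|Q\setminus E|^{1/2}.
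\]
Fixing $\lambda$ small enough we get $|E|\leq\theta|Q|$ with an absolute $\theta\in(0,1)$.

For $Q\in\cQ_k$ let $\iota(Q)$ be the number of non-regular cubes among its ancestors in $\cQ_0,\dots,\cQ_{k-1}$. Induction on $k$ gives
\begin{equation}\label{eq:JN}
\sum_{Q\in\cQ_k}\theta^{\iota(Q)}|Q|\leq\theta^k .
\end{equation}
Let $\beta$ be the sum of the indicator functions of $3I$ over all flat $I$ with $|I|\leq1$, and put $w=\theta^\beta$. The function $\beta$ is $1$-periodic, and $\int_0^1\beta<\infty$ by Lemma~\ref{lem:pack}. If $\Phi$ has no zeros, then $\beta=0$. For $x\in Q\in\cQ_k$ we have $\iota(Q)\leq\sum_j\beta(x_j)$.

By Lemma~\ref{lem:cubes}(3), the cubes of $\cQ_k$ cover almost all of the set $\{W<c_2s_k^4\}$, where $c_2>0$ is absolute. So \eqref{eq:JN} yields
\[
\int_{\{W<c_2s_0^4\lambda^{4k}\}}\prod_{j=1}^4w(x_j)\,dx\leq\theta^k,\qquad k\geq0 .
\]
The proposition follows for any $\alpha\in(0,1)$ with $\lambda^{-4\alpha}\theta<1$.
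\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
The case $\varphi=0$ is trivial. Otherwise let $F$ be the outer function with $|F(e^{2\pi ix})|=w(x)$ and $F(0)>0$. Regard $f$ as a function of $x$. Parseval's identity for the autocorrelation of $f\varphi^n$ gives
\[
\Norm{f\varphi^n}{4}^4=\int_{[0,1)^3}f(x_1)\overline{f(x_2)}\,\overline{f(x_3)}\,f(x_4)\,R(x)^n\,dx .
\]
Since $|R|\leq1$, we have
\[
\Big|\frac1N\sum_{n=1}^NR^n\Big|\leq\min\Big(1,\frac2{NW}\Big)\leq\Big(\frac2{NW}\Big)^\alpha ,
\]
and Proposition~\ref{prop:moment} completes the proof.
\end{proof}

\section{Lower estimates}\label{sec:lower}

Put $\kappa=\alpha/2$. We first show that, for most $n$, no set of $n^\kappa$ frequencies carries a substantial part of $\varphi^n$. In this section constants may depend on $\varphi$.

\begin{prop}\label{prop:spread}
Suppose that $\varphi\in\cB$ is not a monomial, and let
\[
E_n=\max_{\#\Lambda\leq n^\kappa}\sum_{k\in\Lambda}|\widehat{\varphi^n}(k)|^2 .
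\]
Then $\sum_{n\geq1}E_n/n<\infty$.
\end{prop}

\begin{proof}
For $N=2^j$ let $\chi_j$ be the indicator function of $\{|F|\geq N^{-\alpha/16}\}$, and let $\eta_j=\int(1-\chi_j)\,dm$. Since $\log|F|$ is integrable, $\sum_j\eta_j<\infty$. Theorem~\ref{upper} with $f=N^{-\alpha/16}\chi_j$ gives
\[
\frac1N\sum_{n\leq N}\Norm{\chi_j\varphi^n}{4}^4\lesssim N^{-3\alpha/4}.
\]
Split $\varphi^n=(1-\chi_j)\varphi^n+\chi_j\varphi^n$. For $n\leq N$, Parseval's identity and the Cauchy--Schwarz inequality give $E_n\leq2\eta_j+2N^{\kappa/2}\Norm{\chi_j\varphi^n}{4}^2$. Hence
\[
\sum_{N/2<n\leq N}\frac{E_n}n\lesssim\eta_j+N^{\alpha/4-3\alpha/8},
\]
which is summable in $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $p\in[1,2]$. Apart from the $\lfloor n^\kappa\rfloor$ largest ones, all coefficients of $\varphi^n$ have modulus at most $n^{-\kappa/p}\Norm{\varphi^n}{p}$. Therefore
\begin{equation}\label{eq:split}
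\Norm{\varphi^n}{2}^2\leq E_n+\rho_n^2,\qquad\text{where }\rho_n=n^{-\kappa\frac{2-p}{2p}}\Norm{\varphi^n}{p}.
\end{equation}
In case (1) the left-hand side is at least $m_0$. We take $\mathcal E=\{n:E_n>m_0/2\}$ and apply Proposition~\ref{prop:spread}. In case (2) it follows from \eqref{eq:ext}, \eqref{eq:split} and Proposition~\ref{prop:spread} that $\sum\rho_n^2/n=\infty$. So for every $\eps>0$ we have $\rho_n\geq n^{-\eps}$ infinitely often.
\end{proof}

\section{Sharpness}\label{sec:sharp}

The three constructions are independent of each other. In the first one $\varphi$ is almost a monomial on each arc of a sequence.

\begin{proof}[Proof of Theorem~\ref{sharp}(1)]
Put $n_j=2^{2^j}$, $\delta_j=1/n_j$ and $r_j=4^{-j}+100\,\eps_{n_{j-1}}$. The hypothesis gives $\sum2^jr_j<\infty$. We use only indices $j\geq j_0$, with $j_0$ so large that $r_j\leq2^{-j}/100$. Let $\zeta_j=\exp(i2^{-j})$ and $I_j=\{\zeta_je^{it}:|t|\leq r_j\}$. The arcs $3I_j$ are disjoint. Let $\chi_j$ be the trapezoidal function equal to $1$ on $I_j$ with support $2I_j$, and $\tilde\chi_j$ the one equal to $1$ on $2I_j$ with support $3I_j$. Define
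\[
A(z)=(1-z)^4\exp\Big(-64\sum_j2^j\frac{r_j}{1+r_j-\bar\zeta_jz}\Big).
\]
The $j$-th fraction has positive real part on $\overline\D$, and real part at least $1/16$ on $3I_j$. Since $r_j\geq4^{-j}$, the derivative of the series is $\cO(|1-z|^{-3})$. So $A\in C^1(\overline\D)$, it vanishes only at $1$, and $|A|+|A'|\lesssim\delta_j^4$ on $3I_j$. The $l_1$-norm is dominated by the Lipschitz norm. Hence $A$ and $\chi_j/A$ have finite $l_1$-norms, and $\Norm{\tilde\chi_jA}{1}\lesssim4^j\delta_j^4\lesssim\delta_j^3$.

Let $P_-$ be the projection onto negative frequencies. For large integers $N_j$ put
\[
\psi_j=(1-\delta_j)\chi_jz^{N_j},\qquad\eta=-A\sum_jP_-(\psi_j/A),\qquad\varphi=\eta+\sum_j\psi_j .
\]
We have $\Norm{P_-(\psi_j/A)}{1}\to0$ as $N_j\to\infty$, and $\Norm{\chi_j^n}{1}=\cO(n)$ for fixed $j$. So we can choose the $N_j$ such that, with $\eta_j=\tilde\chi_j\eta$,
\begin{equation}\label{eq:Nj}
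\Norm{\eta}{1}\leq\tfrac12,\qquad\Norm{\eta_j}{1}\leq\delta_j^3,\qquad\sum_{n\geq1}(1-\delta_j)^n\sum_{|k|\geq N_j/2}|\widehat{\chi_j^n}(k)|\leq2^{-j}.
\end{equation}
Each function $\psi_j-AP_-(\psi_j/A)$ belongs to $H^2$, and $|\varphi|<1$ on $\partial\D$ by \eqref{eq:Nj}. Thus $\varphi\in\cB$, and it is not a monomial. For $n_{j-1}\leq n\leq n_j$ and large $j$,
\[
\Norm{\varphi^n}{2}^2\geq(1-\delta_j-\delta_j^3)^{2n_j}\,\frac{r_j}\pi\geq\frac{r_j}{100}\geq\eps_n .
\]

Fix $p\in(1,\infty)$; constants may now depend on $p$. For $n\geq1$ we have
\[
\varphi^n=\eta^n+\sum_j\psi_j^n+\sum_j\tau_{j,n},\qquad\tau_{j,n}=\sum_{0<l<n}\binom nl\psi_j^l\eta_j^{n-l}.
\]
The function $\chi_j^l$ has total variation $2$, so its $k$-th coefficient is $\cO(\min(r_j,1/|k|))$. This gives $\Norm{\chi_j^l}{p}\lesssim r_j^{1-1/p}$ uniformly in $l\geq1$. By Young's inequality
\[
\sum_n\Norm{\tau_{j,n}}{p}\lesssim r_j^{1-1/p}\sum_n\big((1-\delta_j+\delta_j^3)^n-(1-\delta_j)^n\big)\lesssim r_j^{1-1/p}.
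\]
The frequency ranges $|k-nN_j|<N_j/2$ are disjoint for different $n$. Together with the last condition in \eqref{eq:Nj} this shows that, for any finitely supported sequence $(c_n)$,
\[
\Big\|\sum_{n\geq1}c_n\psi_j^n\Big\|_{l_p}\lesssim\big(r_j^{1-1/p}+2^{-j}\big)\Big(\sum_n|c_n|^p\Big)^{1/p}.
\]
Both bounds are summable in $j$, and $\sum_n\Norm{\eta^n}{1}\leq1$. Hence $C_\varphi$ is bounded on $l_p^A$.
\end{proof}

For the second example recall that the coefficients of $b^n$ are spread over the frequencies $n|b'(\zeta)|$, $\zeta\in\partial\D$, which fill an interval \cite{SZ1}. We construct an inner function whose angular derivative takes most of its values in a thin set.

\begin{proof}[Proof of Theorem~\ref{sharp}(2)]
\textbf{Step 1.} \textit{Construction.} The substitution $v=\cot\pi x$ and stationary phase give
\[
\int_0^1\exp\Big(\frac{i\theta}{\sin^2\pi x}\Big)dx=\frac{e^{i\theta}}\pi\int_\R\frac{e^{i\theta v^2}}{1+v^2}\,dv\sim\frac{e^{i(\theta+\pi/4)}}{\sqrt{\pi\theta}},\qquad\theta\to\infty .
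\]
So there are absolute constants $\theta^*$ and $c_0\in(0,1)$ such that for every $\xi\in\R$ some $\theta=\theta(\xi)\in[1,\theta^*]$ satisfies
\begin{equation}\label{eq:bias}
\int_0^1\cos\Big(\xi+\frac\theta{\sin^2\pi x}\Big)dx\geq c_0 .
\end{equation}
Let $M$ be a large integer. For $j\geq1$ put $a_j=M^{-5j}$, $s_j=M^{-14j}$ and $r_j=M^2s_j$, and call the intervals $[kr_j,(k+1)r_j)$ the $j$-blocks. We define inductively $1$-periodic functions $\xi_j$ and $\theta_j$, constant on $j$-blocks, together with
\[
\sigma_j=\frac{a_js_j^2}{\pi^2}\sum_{t\in s_j\Z}\theta_j(t)\delta_t,\qquad G_j(x)=\int\frac{d\sigma_j(t)}{(t-x)^2}\leq\frac{\theta^*a_j}{\sin^2(\pi x/s_j)} .
\]
On each $j$-block, $\xi_j$ is the value of $(G_1+\dots+G_{j-1})/a_j$ at the midpoint, and $\theta_j=\theta(\xi_j)$.

Let $\sigma=\sum\sigma_j$ and $G=\sum G_j$. The measure $\sigma$ is periodic, locally finite and purely atomic. Let $S$ be a singular inner function with $S(e^{2\pi iz})=e^{iH(z)}$ and $H'(z)=\int(t-z)^{-2}d\sigma(t)$. For $q\in(\frac{14}{33},\frac12)$, subadditivity of the $q$-th power gives
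\begin{equation}\label{eq:q}
\int_0^1G^q\,dx<\infty,\qquad\sum_{t\in[0,1)}\sigma(\{t\})^q\lesssim\sum_jM^{(14-33q)j}<\infty .
\end{equation}

\medskip
\noindent\textbf{Step 2.} \textit{The values of $G$.} Let $\Sigma_J(\xi)=\sum_{j\leq J}\cos(\xi/a_j)$. We claim that, for a suitable $M$ and some $c>0$,
\begin{equation}\label{eq:thin}
\big|\{x\in[0,1):\Sigma_J(G(x))<c_0J/2\}\big|\lesssim e^{-cJ}.
\end{equation}
Put $Z_j=\cos(\xi_j+\theta_j\sin^{-2}(\pi x/s_j))$, and let $Z_j'$ be its average over $(j+1)$-blocks. By \eqref{eq:bias} the mean of $Z_j'$ on each $j$-block is at least $c_0$. Azuma's inequality for martingales with bounded increments shows that $\sum_{j\leq J}Z_j'\geq\frac34c_0J$ outside a set of exponentially small measure.

Write $\langle\cdot\rangle$ for the distance to $\Z$. Call $j$ \emph{proper} for $x$ if
\[
\langle x/r_j\rangle\geq M^{-1}\qquad\text{and}\qquad\langle x/s_k\rangle\geq M^{-1-|k-j|}\ \text{ for all }k\geq1 .
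\]
For a proper $j$ and $l\geq1$ the following estimates hold with absolute constants.
\begin{itemize}
\item $G_{j+l}(x)/a_j\lesssim M^{-5l}M^{2+2l}$.
\item Since $|G_k'|\lesssim a_ks_k^{-1}\langle x/s_k\rangle^{-3}$, the oscillation of $G_{j-l}/a_j$ on the $j$-block of $x$ is $\lesssim M^{5l}M^{2-14l}M^{3+3l}$.
\item The points outside this block are at distance at least $Ms_j$ from $x$, so $G_j(x)/a_j=\theta_j(x)\sin^{-2}(\pi x/s_j)+\cO(M^{-1})$.
\item $|Z_j(x)-Z_j'(x)|\lesssim M^3r_{j+1}/s_j=M^{-9}$.
\end{itemize}
Together they give $\cos(G(x)/a_j)=Z_j'(x)+\cO(M^{-1})$.

It remains to count the improper $j\leq J$. Outside a set of measure $\cO(M^{-J})$, all conditions with $k>2J$ hold for these $j$. Call a digit of $x$ in base $M$ extreme if it equals $0$ or $M-1$. An inequality $\langle M^dx\rangle<M^{-l}$ forces the digits in places $d+1,\dots,d+l$ to be extreme. So if $j\leq J$ violates one of the remaining conditions, then for some $l\geq1$ the place $14j$ lies within $14l$ of a run of $l$ extreme digits among the first $30J$. Summing over maximal runs, we see that there are at most four times as many improper $j\leq J$ as extreme digits among the first $30J$. By Hoeffding's inequality the latter number is at most $120J/M$ outside a set of exponentially small measure. Fixing $M$ large proves \eqref{eq:thin}. From now on constants may depend on $M$.

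On the other hand, the frequencies $1/a_j$ are lacunary integers. So for $\tau=c_0/16$
\[
\fint_0^{2\pi}e^{\tau\Sigma_J}\,d\xi\leq\fint_0^{2\pi}\prod_{j\leq J}\big(1+\tau^2+\tau\cos(\xi/a_j)\big)d\xi=(1+\tau^2)^J .
\]
Hence the $2\pi$-periodic set $Y=\{\Sigma_J\geq c_0J/8\}$ has density at most $e^{-\tau^2J}$.

\medskip
\noindent\textbf{Step 3.} \textit{Localization of the spectrum.} Since $S$ is the $L^2$-limit of its partial products, on the real line we have, almost everywhere and modulo $2\pi$,
\[
H(x+h)-H(x)=hG(x)+\int\frac{h^2\,d\sigma(t)}{(t-x)^2(t-x-h)} .
\]
By \eqref{eq:q}, and since $\frac13<q<\frac12$, the $q$-th power of the modulus of the last term has integral $\cO(|h|^{1-q})$ over $[0,1)$. With $c_k=\widehat{S^n}(k)$, Parseval's identity gives
\begin{equation}\label{eq:char}
\sum_k|c_k|^2e^{2\pi ikh}=\int_0^1e^{inhG(x)}dx+\cO\big(n^q|h|^{1-q}\big).
\end{equation}

Fix smooth functions $\eta_1,\eta_2$ with values in $[0,1]$. Let $\eta_1$ vanish below $c_0/4$ and equal $1$ above $c_0/2$. Let $\eta_2$ equal $1$ on $[-1,1]$ and vanish outside $[-2,2]$. Put
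\[
X=e^{\tau^2J/2},\qquad\psi(\xi)=\eta_1(\Sigma_J(\xi)/J)\,\eta_2(\xi/X).
\]
By \eqref{eq:q} and \eqref{eq:thin} we have $\int_0^1\psi(G)\,dx\geq1-\cO(e^{-c'J})$ with $c'>0$. Write $\psi(\xi)=\int\widehat\psi(t)e^{it\xi}dt$. Three integrations by parts give $\int(1+|t|)|\widehat\psi(t)|\,dt\lesssim XM^{15J}$. Integrating \eqref{eq:char} against $\widehat\psi$, with $h=t/n$ and $q=9/20$, we find
\[
\sum_k|c_k|^2\psi(2\pi k/n)\geq1-\cO\big(e^{-c'J}+XM^{15J}n^{-1/10}\big).
\]
Take $J=\lfloor\eps\log n\rfloor$ with a small fixed $\eps>0$, and let $\Lambda=\{k:\psi(2\pi k/n)\neq0\}$. For large $n$ we have $|\Sigma_J'|\leq\sqrt n$. So the intervals $[2\pi k/n,2\pi(k+1)/n]$ with $k\in\Lambda$ lie in $Y\cap[-3X,3X]$. We conclude that for some $\delta>0$
\begin{equation}\label{eq:Lambda}
\#\Lambda\lesssim nXe^{-\tau^2J}\lesssim n^{1-\delta},\qquad\sum_{k\notin\Lambda}|c_k|^2\lesssim n^{-2\delta}.
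\end{equation}

\medskip
\noindent\textbf{Step 4.} \textit{Conclusion.} For $0<h\leq1$, \eqref{eq:q} and \eqref{eq:char} give $\sum_k|c_k|^2(1-\cos2\pi kh)\lesssim(nh)^q$. Averaging over $0<h<1/K$ yields $\sum_{k\geq K}|c_k|^2\lesssim(n/K)^q$. We apply H\"older's inequality on $[0,n)$ and on the blocks $[2^ln,2^{l+1}n)$, with $q$ close to $\frac12$. This gives
\[
\Norm{S^n}{r}\lesssim n^{\frac1r-\frac12}\qquad\text{for every }r\in(\tfrac43,2).
\]
Given $p\in(\frac43,2)$, choose $r\in(\frac43,p)$ and $\vartheta\in(0,1)$ with $\frac1p-\frac12=\vartheta(\frac1r-\frac12)$. By \eqref{eq:Lambda} and interpolation,
\[
\Norm{S^n}{p}\lesssim(\#\Lambda)^{\frac1p-\frac12}+n^{-\delta(1-\vartheta)}\Norm{S^n}{r}^\vartheta\lesssim n^{\frac1p-\frac12-\delta_p}
\]
with $\delta_p>0$.
\end{proof}

The last example uses the function
\[
\Psi(z)=\exp\Big(-\frac{1+z}{1-z}\Big)=\frac1e-\frac2e\,z+\cdots,
\]
which is familiar from Krzy\.z's coefficient problem.

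\begin{proof}[Proof of Theorem~\ref{sharp}(3)]
We first show that for any inner $U$ and $\eps>0$ there are an integer $N$ and an inner $\Theta$ with $\Theta(0)=0$ and $\|\Theta-z^N\bar U\|_{L^2}<\eps$. Finite Blaschke products are $L^2$-dense among inner functions, so we may assume that $U$ is one. Then the projection $f_N$ of $z^N\bar U$ onto $zH^2$ satisfies $f_N-z^N\bar U\to0$ uniformly on $\partial\D$. In particular $|f_N|\to1$ uniformly. The outer factor $O_N$ of $f_N$, normalized by $O_N(0)>0$, therefore has $O_N(0)\to1$ and $\|O_N\|_{L^2}\to1$. Hence $O_N\to1$ in $L^2$, and we take for $\Theta$ the inner factor of $f_N$ with $N$ large.

Composition with $\Theta$ is an isometry of $H^2$. So the $N$-th coefficient of $U\cdot(\Psi\circ\Theta)$, which equals $\langle\Psi\circ\Theta,z^N\bar U\rangle$, differs by at most $\eps$ from $\langle\Psi\circ\Theta,\Theta\rangle=-2/e$.

Let $n_j=2^{j^2}$, and use the powers $\Psi^t=\exp(-t\frac{1+z}{1-z})$. Choose $\Theta_j$ successively as above, for $\eps=1/j$ and $U_j=\prod_{l<j}\Psi^{n_j/n_l}\circ\Theta_l$. Since $\sum1/n_j<\infty$, the product $S=\prod_j\Psi^{1/n_j}\circ\Theta_j$ is a nonconstant singular inner function. We have
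\[
S^{n_j}=U_j\cdot(\Psi\circ\Theta_j)\cdot T_j,
\]
where $T_j$ is inner and $T_j(0)=\exp(-n_j\sum_{l>j}1/n_l)\to1$. Thus $T_j\to1$ in $L^2$, and $\liminf_j\Norm{S^{n_j}}{\infty}\geq2/e$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEO} H.~Bahajji-El Idrissi, H.~El Azhar and Y.~Omari, \emph{Composition operators with inner symbols on the spaces $\ell^p_A$}, arXiv:2612.32726.

\bibitem{BH} A.~Beurling and H.~Helson, \emph{Fourier--Stieltjes transforms with bounded powers}, Math. Scand. 1 (1953), 120--126.

\bibitem{BS} M.~Yu.~Blyudze and S.~M.~Shimorin, \emph{Estimates of the norms of powers of functions in certain Banach spaces}, J. Math. Sci. 80 (1996), 1880--1891.

\bibitem{BFZ} A.~Borichev, K.~Fouchet and R.~Zarouf, \emph{On the Fourier coefficients of powers of a finite Blaschke product}, arXiv:2401.17520.

\bibitem{Ca} L.~Carleson, \emph{Sets of uniqueness for functions regular in the unit circle}, Acta Math. 87 (1952), 325--345.

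\bibitem{CZ} S.~Charpentier and R.~Zarouf, \emph{Composition operators on weighted Beurling--Sobolev spaces}, arXiv:2611.17392.

\bibitem{dLR} K.~de Leeuw and W.~Rudin, \emph{Extreme points and extremum problems in $H_1$}, Pacific J. Math. 8 (1958), 467--485.

\bibitem{Ga} J.~B.~Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{GM} J.~B.~Garnett and D.~E.~Marshall, \emph{Harmonic Measure}, Cambridge University Press, 2005.

\bibitem{HSZ} S.~Houache, O.~Szehr and R.~Zarouf, \emph{Sch\"affer's matrix inequality: the exact asymptotic constant}, arXiv:2608.20217.

\bibitem{JN} F.~John and L.~Nirenberg, \emph{On functions of bounded mean oscillation}, Comm. Pure Appl. Math. 14 (1961), 415--426.

\bibitem{Ka} J.-P.~Kahane, \emph{S\'eries de Fourier absolument convergentes}, Springer, 1970.

\bibitem{Ne} D.~J.~Newman, \emph{Homomorphisms of $l_+$}, Amer. J. Math. 91 (1969), 37--46.

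\bibitem{Oh} P.~Ohrysko, \emph{A proof of Kahane's conjecture in the Wiener algebra}, arXiv:2610.14981.

\bibitem{Sa} T.~Sanders, \emph{The quantitative Beurling--Helson theorem}, arXiv:2604.07324.

\bibitem{SW} E.~M.~Stein and S.~Wainger, \emph{Oscillatory integrals related to Carleson's theorem}, Math. Res. Lett. 8 (2001), 789--800.

\bibitem{SZ1} O.~Szehr and R.~Zarouf, \emph{$l_p$-norms of Fourier coefficients of powers of a Blaschke factor}, arXiv:1701.02358.

\bibitem{SZ2} O.~Szehr and R.~Zarouf, \emph{Explicit counterexamples to Sch\"affer's conjecture}, J. Math. Pures Appl. 146 (2021), 1--30.

\end{thebibliography}

\end{document}
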